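# Two great circles: a short proof of Xu's theorem on homogeneous Finsler spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ming Xu proved that a homogeneous Finsler sphere with flag curvature $K\equiv1$ and a prime closed geodesic of length $2\pi$ is Riemannian. We give a shorter proof. The minimum and the maximum of the ratio of a homogeneous Finsler metric to the round metric are attained along whole great circles, and these circles are closed Finsler geodesics. If they have the same length, the ratio is constant. This argument needs no curvature assumption, so it also gives a stronger theorem.

## 1. Introduction

Finsler metrics are smooth off the zero section and strongly convex, and need not be reversible. A metric is *homogeneous* if its isometry group is transitive. Throughout, $n\ge2$.

If a Finsler metric on $S^n$ has $K\equiv 1$, then all unit speed geodesics leaving a point $x$ meet again at time $\pi$, at a point $\psi(x)$ [Sh]. The map $\psi$ is called the *antipodal map*.

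**Theorem A** (Xu [X, Theorem 1.1]). *Let $F$ be a homogeneous Finsler metric on $S^n$ with $K\equiv1$. Suppose that it has a prime closed geodesic of length $2\pi$, or equivalently that $\psi$ has order two. Then $F$ is Riemannian.*

### Previous results

For reversible metrics the conclusion holds without homogeneity, by Bryant [Br] for $n=2$ and by Kim and Min [KM] in general. Using [KM], Xu [X1] showed that a homogeneous sphere with $K\equiv1$ is Randers if its connected isometry group is not $Sp(k)$. He reports there that L. Huang had earlier found a computational proof of this.

The only proof of the full Theorem A that I know of is the one in [X]. It first uses the classification of transitive actions on spheres to obtain an invariant round metric $F_0$. It then needs four ingredients.

1. The antipodal map $\psi$ is an isometry, and in fact a Clifford–Wolf translation. This is quoted from earlier papers.
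2. In odd dimensions the connected isometry group contains $-I$. This is checked case by case, using $F_4/Spin(9)$ or the octonions on $S^{15}$. A Clifford–Wolf argument then gives $\psi=-I$.
3. For every closed connected transitive subgroup of $SO(n+1)$, each great circle is an orbit of a one-parameter subgroup. This geodesic orbit theorem is quoted from Berestovskii–Nikonorov [BN] and Nikonorov [N].
4. Two length comparisons between antipodal points give first $F\ge F_0$ and then $F=F_0$.

### What is new

We deduce Theorem A from the following statement, which has no curvature hypothesis.

**Theorem B.** *Let $F$ be any homogeneous Finsler metric on $S^n$. There are a round metric $F_0$ of curvature one and two simple closed $F$-geodesics, of lengths $\ell_-\le\ell_+$, such that*
$$\frac{\ell_-}{2\pi}\,F_0\;\le\; F\;\le\;\frac{\ell_+}{2\pi}\,F_0 .$$
*In particular, if all simple closed geodesics of $F$ have the same length, then $F$ is round.*

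Ingredients 1 and 2 are not needed at all. Ingredient 3 is replaced by a short direct argument (Lemma 1), and ingredient 4 by the first derivative test (Lemma 2). We still use the classical list of transitive actions, as [X] does, but we use no lemma of [X].

Theorem B also contains Xu's separate result [X2, Proposition 8.4] that a homogeneous Finsler sphere with only one orbit of prime closed geodesics is round.

The idea of comparing $F$ with $F_0$ along great circles is Xu's, and he obtains the conclusion of Lemma 1 from ingredient 3. Lemma 2 is an instance of a familiar principle: the extrema of a Hamiltonian invariant under a periodic flow give closed orbits. Álvarez Paiva and Balacheff [AB] use this principle in systolic geometry.

## 2. The list of transitive actions

The connected isometry group of a homogeneous Finsler sphere is a compact Lie group acting smoothly and transitively (see [DH]). We use the theorem of Montgomery–Samelson, Borel and Poncet [MS, Bo, P]; see also [VZ, §§1–2].

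*Every effective transitive action of a compact connected Lie group on $S^n$ is equivalent to the standard linear action of one of*
$$SO(n+1),\ \ G_2,\ \ Spin(7),\ \ SU(k),\ \ U(k),\ \ Sp(k),\ \ Sp(k)U(1),\ \ Sp(k)Sp(1),\ \ Spin(9).$$

Recall that $SU(2)=Sp(1)$. After passing to a transitive subgroup, we may therefore assume that $S^n$ is the unit sphere of $\mathbb R^{n+1}$ and that $F$ is invariant under a group $G\subset SO(n+1)$ of one of the following two kinds. Write $G_x$ for the stabilizer of $x\in S^n$.

**(a)** $\mathbb R^{n+1}=\mathbb K^k$ with $\mathbb K=\mathbb R$, $\mathbb C$ or $\mathbb H$, and scalars acting on the right. The group $G$ is $\mathbb K$-linear and preserves the Hermitian product $x^*v=\sum\bar x_iv_i$. The stabilizer $G_x$ is transitive on each sphere about the origin in $\{w:x^*w=0\}$. These groups are:

| $\mathbb K$ | $G$ | $G_x$ |
|---|---|---|
| $\mathbb R$ | $SO(n+1)$, $G_2$, $Spin(7)$ | $SO(n)$, $SU(3)$, $G_2$ |
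| $\mathbb C$ | $SU(k)$, $k\ge3$ | $SU(k-1)$ |
| $\mathbb H$ | $Sp(k)$, $k\ge1$ | $Sp(k-1)$ |

**(b)** $G=Spin(9)$ and $n=15$. Here $G_x=Spin(7)$ acts on $T_xS^{15}=\mathbb R^7\oplus\mathbb R^8$ by the vector and spin representations. It is transitive on $S^6\times S^7$, because it is transitive on $S^7$ with stabilizer $G_2$, and $G_2$ is transitive on $S^6$.

## 3. Proof of Theorem B

Let $F_0(x,v)=|v|$ be the round metric, and let $U$ be its unit tangent bundle. Each $(x,v)\in U$ determines a great circle
$$c(t)=x\cos t+v\sin t .$$

**Lemma 1.** *Along every great circle, $F(c,\dot c)$ is constant.*

*Proof.* It suffices to show that $(c,\dot c)$ stays in one $G$-orbit in $U$.

(a) For $(x,v)\in U$ put $q=x^*v$. Then $v=xq+w$, with $x^*w=0$ and $|w|^2=1-|q|^2$. Two pairs with the same $q$ lie in the same orbit: first match the base points using $G$, then match the vectors $w$ using $G_x$. And $q$ is constant along $c$, because $\ddot c=-c$ gives
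$$\frac{d}{dt}\,(c^*\dot c)=|\dot c|^2-|c|^2=0 .$$

(b) The $G_x$-orbit of a unit tangent vector is determined by the length of its $\mathbb R^7$-component. So $U/G$ is the interval $[0,1]$. Motion along great circles is an action of the circle $\mathbb R/2\pi\mathbb Z$ on $U$. It commutes with $G$, so it descends to a continuous action on this interval. An orbit of a circle action is a point or an embedded circle, and an interval contains no circle. Hence the action on $U/G$ is trivial. ∎

**Lemma 2.** *Let $a$ be the minimum or the maximum of $F$ on $U$, attained at $(x,v)$. Then the great circle $c$ determined by $(x,v)$ is a simple closed $F$-geodesic of length $2\pi a$.*

*Proof.* The function
$$L=F^2-a^2F_0^2$$
is smooth on $TS^n\setminus0$ and does not change sign. By Lemma 1 it vanishes at $(c(t),\dot c(t))$ for every $t$. Each of these points is therefore an extremum of $L$. So, in local coordinates, all the derivatives $L_{x^i}$ and $L_{v^i}$ vanish along $(c,\dot c)$. In particular $c$ satisfies the Euler–Lagrange equations
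$$\frac{d}{dt}L_{v^i}=L_{x^i}.$$
Being a great circle, $c$ also satisfies the Euler–Lagrange equations of $F_0^2$. It therefore satisfies those of $F^2=L+a^2F_0^2$, which means that it is an $F$-geodesic. Its $F$-speed is $a$, so its length is $2\pi a$. ∎

Theorem B follows, with $\ell_-=2\pi\min_UF$ and $\ell_+=2\pi\max_UF$. ∎

## 4. Proof of Theorem A

Curvature enters only through the standard fact that defines the antipodal map [Sh]. Its proof is recalled in the appendix.

> **(∗)** If $K\equiv1$ on $S^n$, there is a map $\psi:S^n\to S^n$ such that every unit speed geodesic $\gamma$ is injective on $[0,\pi]$ and satisfies $\gamma(\pi)=\psi(\gamma(0))$.

Shifting the parameter gives $\gamma(t+\pi)=\psi(\gamma(t))$ for all $t$. Isometries map unit speed geodesics to unit speed geodesics, so they commute with $\psi$.

Suppose there is a closed geodesic of length $2\pi$. Then $\psi^2$ has a fixed point. Since $\psi^2$ commutes with a transitive group, $\psi^2=\mathrm{id}$. So either form of the hypothesis gives $\psi^2=\mathrm{id}$.

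Every unit speed geodesic now satisfies $\gamma(t+2\pi)=\gamma(t)$. Its least period is $2\pi/m$ for some positive integer $m$, and it exceeds $\pi$ by (∗). Thus $m=1$: all geodesics are closed, with prime length $2\pi$. Since $\psi\ne\mathrm{id}$ by (∗), this also proves that the two forms of the hypothesis are equivalent.

In Theorem B we therefore have $\ell_-=\ell_+=2\pi$, and so $F=F_0$. ∎

## Appendix: the standard fact (∗)

This argument is not new and does not use homogeneity. It is included so that the reader can check that reversibility is not needed.

Fix $x$. Let $\Sigma_x=\{v\in T_xS^n:F(x,v)=1\}$, and let $\gamma_v$ be the geodesic with initial velocity $v$. Define
$$e:[0,\pi]\times\Sigma_x\to S^n,\qquad e(t,v)=\gamma_v(t).$$
The derivative of $e$ in a direction $w\in T_v\Sigma_x$ is the normal Jacobi field along $\gamma_v$ with $J(0)=0$ and $J'(0)=w$. When $K\equiv1$ the Jacobi equation is $J''+J=0$, so $J(t)=\sin t\,E(t)$, where $E$ is parallel and $E(0)=w$. Hence $e$ is a local diffeomorphism for $0<t<\pi$. Also $e(\pi,\cdot)$ has zero differential on the connected manifold $\Sigma_x$, so it is constant. Call its value $\psi(x)$.

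Collapse each end of the cylinder $[0,\pi]\times\Sigma_x$ to a point. Then $e$ induces a continuous map $\bar e$ from a topological $n$-sphere to $S^n$. This map is a local homeomorphism at the two poles as well.

- Near $t=0$, the pair $(t,v)$ gives geodesic polar coordinates at $x$.
- The map $v\mapsto\dot\gamma_v(\pi)$ from $\Sigma_x$ to $\Sigma_{\psi(x)}$ is a continuous injection between $(n-1)$-spheres, hence a homeomorphism. So near $t=\pi$, the pair $(\pi-t,\dot\gamma_v(\pi))$ gives polar coordinates along the geodesics arriving at $\psi(x)$.

By compactness $\bar e$ is a covering map. Since $S^n$ is simply connected, $\bar e$ is a homeomorphism. In particular each $\gamma_v$ is injective on $[0,\pi]$. ∎

## References

[AB] J. C. Álvarez Paiva and F. Balacheff, *Contact geometry and isosystolic inequalities*, Geom. Funct. Anal. 24 (2014), 648–669.

[BN] V. N. Berestovskii and Yu. G. Nikonorov, *Generalized normal homogeneous Riemannian metrics on spheres and projective spaces*, Ann. Global Anal. Geom. 45 (2014); arXiv:1210.7727.

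[Bo] A. Borel, *Some remarks about Lie groups transitive on spheres and tori*, Bull. Amer. Math. Soc. 55 (1949); and *Le plan projectif des octaves et les sphères comme espaces homogènes*, C. R. Acad. Sci. Paris 230 (1950).

[Br] R. L. Bryant, *Geodesically reversible Finsler 2-spheres of constant curvature*, in: Inspired by S. S. Chern, World Scientific, 2006.

[DH] S. Deng and Z. Hou, *The group of isometries of a Finsler space*, Pacific J. Math. 207 (2002), 149–155.

[KM] C.-W. Kim and K. Min, *Finsler metrics with positive constant flag curvature*, Arch. Math. 92 (2009), 70–79.

[MS] D. Montgomery and H. Samelson, *Transformation groups of spheres*, Ann. of Math. 44 (1943), 454–470.

[N] Yu. G. Nikonorov, *Geodesic orbit Riemannian metrics on spheres*, Vladikavkaz. Mat. Zh. 15 (2013), no. 3.

[P] J. Poncet, *Groupes de Lie compacts de transformations de l'espace euclidien et les sphères comme espaces homogènes*, Comment. Math. Helv. 33 (1959).

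[Sh] Z. Shen, *Finsler manifolds of constant positive curvature*, in: Finsler Geometry, Contemp. Math. 196, Amer. Math. Soc., 1996.

[VZ] L. Verdiani and W. Ziller, *Positively curved homogeneous metrics on spheres*, Math. Z. 261 (2009); arXiv:0707.3056.

[X] M. Xu, *Homogeneous Finsler sphere with constant flag curvature*, arXiv:1906.02942.

[X1] M. Xu, *Geodesic orbit spheres and constant curvature in Finsler geometry*, arXiv:1804.10780.

[X2] M. Xu, *Homogeneous Finsler spaces with only one orbit of prime closed geodesics*, arXiv:1808.06724.
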